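\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm]{geometry}
\usepackage{lmodern,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\m}{\mathfrak{m}}
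\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uU}{\underline{U}}

\title{Extremes of a branching random walk through interfaces:\\ a necessary and sufficient condition and the limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching random walk of length $n$ whose reproduction law changes at finitely many macroscopic times. Mallein proved that its maximum equals $nv_{\rm is}-\lambda\log n+O_\P(1)$ under conditions of type $L\log L$ and $L\log^2L$. In the same finite variance setting, we find the necessary and sufficient condition for this expansion. In some stages this condition allows $L\log L$ to fail. Whenever it holds, we describe all limit points of the extremal process, for any number of interfaces and for lattice or non-lattice laws. In the non-lattice case, the extremal process converges, after a bounded correction of the centring, to a randomly shifted decorated Poisson point process.
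\end{abstract}

\section{Introduction}

In a branching random walk, each individual is replaced at each generation by children whose displacements form a point process on $\R$. When the law of this point process does not change with time, the maximal position $M_n$ at generation $n$ is well understood. Its speed was found by Hammersley \cite{Ham74}, Kingman \cite{Kin75} and Biggins \cite{Big76}, and its logarithmic correction by Hu and Shi \cite{HS09} and Addario-Berry and Reed \cite{ABR09}. For non-lattice laws, A\"id\'ekon \cite{Aid13} proved that the centred maximum converges in law, and Madaule \cite{Mad17} did the same for the extremal process. For the maximum in the lattice case, see \cite{BDZ16,CL26}.

Fang and Zeitouni \cite{FZ12} let the variance of a Gaussian branching random walk change at time $n/2$, and found a phase transition in the logarithmic correction. Mallein \cite[Theorem 1.4]{Mal15} allowed general reproduction laws and any finite number of changes, called interfaces, and proved that
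\begin{equation}\label{eq:mallein}
M_n=nv_{\rm is}-\lambda\log n+O_\P(1)
\end{equation}
for explicit constants $v_{\rm is}$ and $\lambda$. Ouimet \cite{Oui18} treated the Gaussian case with several interfaces by a different route.

Limit laws have been obtained for one interface, where there are three regimes, called fast, mean and slow. Bovier and Hartung \cite{BH14} found the extremal process of two-speed branching Brownian motion. Luo \cite{Luo25} found that of non-lattice branching random walks in the fast and slow regimes, and conjectured convergence in the mean regime. Chataignier and Luo \cite{CL26} proved the part of this conjecture that concerns the maximum, and also treated lattice laws. To our knowledge, no limit law was known in Mallein's general setting, nor was it known which integrability conditions \eqref{eq:mallein} requires.

We answer both questions. We give a necessary and sufficient condition for \eqref{eq:mallein}, and under this same condition we determine the asymptotic law of the extremal process. The number of interfaces is arbitrary, the laws may be lattice, and the population may die out.

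Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on parameters fixed in the argument, but never on the length of the process. We write $o_\P(1)$ for a sequence that tends to $0$ in probability, $O_\P(1)$ for a tight sequence, and $\log_+x=\log\max(x,1)$. We set $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Atoms of point measures are counted with multiplicity.

\subsection{Definition of the model and notation}

Fix $P\ge1$, times $0=\alpha_0<\dots<\alpha_P=1$, and point processes $L_1,\dots,L_P$ on $\R$ with laws $\cL_1,\dots,\cL_P$. They may be empty or infinite. Put $\beta_p=\alpha_p-\alpha_{p-1}$ and $n_p=\lfloor n\alpha_p\rfloor-\lfloor n\alpha_{p-1}\rfloor$.

The \emph{branching random walk through interfaces} of length $n$ starts from one individual at $0$. Its $n$ steps are divided into $P$ consecutive \emph{stages} of lengths $n_1,\dots,n_P$. At each step of stage $p$, every individual is replaced by children whose displacements form an independent copy of $L_p$. We write $|u|$ for the generation of an individual $u$, $u_k$ for its ancestor at generation $k$, and $V(u)$ for its position. We set
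\[
M_n=\max_{|u|=n}V(u),\qquad \kappa_p(\theta)=\log\E\Big[\sum_{\ell\in L_p}e^{\theta\ell}\Big].
\]

\subsection{Assumptions and main results}

\subsubsection{The optimal path}

The following assumption is in force in the whole article.

\begin{description}
\item[(A)] There are $0<\theta_1\le\dots\le\theta_P$ such that $\kappa_p(\theta_p)\in\R$ and the probability measure $\E[\sum_{\ell\in L_p}e^{\theta_p\ell-\kappa_p(\theta_p)}\delta_\ell]$ has finite non-zero variance, for each $p$. Let $a_p$ be its mean, and put
\[
\mu_p=\kappa_p(\theta_p)-\theta_pa_p,\qquad D_p=\sum_{i\le p}\beta_i\mu_i,\qquad D_0=0 .
\]
Then $D_p\ge0$ for all $p$, and $D_p=0$ if $p=P$ or $\theta_p<\theta_{p+1}$.
\end{description}

This is the setting in which \eqref{eq:mallein} is proved in \cite{Mal15}. The conditions on $(D_p)$ are those which characterize $(a_p)$ as the optimal speed profile \cite[Proposition 1.2]{Mal15}. Informally, about $e^{nD_p}$ individuals follow the optimal path up to the $p$-th interface. Thus $D_p=0$ means that the path touches the frontier of the population there.

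A \emph{block} is a maximal interval of stages on which $\theta_p$ is constant. Let $[f_t,l_t]$, $t\le T$, be the blocks, and let $\phi_1<\dots<\phi_T$ be the corresponding values of $\theta_p$. A stage is \emph{outer} if it is the first or the last of its block, and \emph{inner} otherwise. Set
\[
\gamma_t=\tfrac12\big(1+\one_{\{\mu_{f_t}=0\}}+\one_{\{\mu_{l_t}=0\}}\big),\qquad
m_{t,n}=\frac1{\phi_t}\Big(\sum_{p=f_t}^{l_t}n_p\kappa_p(\phi_t)-\gamma_t\log n\Big),\qquad m_n=\sum_{t\le T}m_{t,n}.
\]
Then $m_n=nv_{\rm is}-\lambda\log n+O(1)$, where $v_{\rm is}=\sum_p\beta_pa_p$ and $\lambda=\sum_t\gamma_t/\phi_t$ are the constants of \eqref{eq:mallein}.

\subsubsection{The criterion}

Let $X_p=\sum_{\ell\in L_p}e^{\theta_p\ell-\kappa_p(\theta_p)}$ and $\tau_p(x)=\E[X_p;\log X_p>x]$. Consider the following condition.

\begin{description}
\item[(H)] Every outer stage $p$ satisfies
\[
\E[X_p\log_+X_p]<\infty\ \text{ if }\mu_p\ne0,\qquad \E[X_p\log_+^2X_p]<\infty\ \text{ if }\mu_p=0 .
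\]
Every inner stage $p$ satisfies, as $x\to\infty$,
\[
\begin{cases}
x\,\tau_p(x)=O(1)&\text{if neither of $D_{p-1},D_p$ is zero},\\
\int_x^{x^2}\tau_p(y)\,dy=O(1)&\text{if exactly one of them is zero},\\
x^2\tau_p(x)=O(1)&\text{if both are zero}.
\end{cases}
\]
\end{description}

We write (H$_0$) for the same condition with $o(1)$ in place of $O(1)$. The hypotheses of \cite{Mal15} are of type $L\log^2L$ in every stage with $D_{p-1}=D_p=0$, and $L\log L$ in every other stage. Such hypotheses imply (H$_0$).

Let $q$ be the extinction probability of the Galton--Watson process associated with $\cL_1$. We shall see that $q<1$.

\begin{theorem}\label{thm:criterion}
Assume (A).
\begin{enumerate}
\item[(i)] If (H) holds, then $\P(M_n>-\infty)\to1-q$, and \eqref{eq:mallein} holds conditionally on $\{M_n>-\infty\}$.
\item[(ii)] If (H) fails, then $M_n-m_n\to-\infty$ in probability along a subsequence.
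\end{enumerate}
In particular, when every individual has a child, \eqref{eq:mallein} is equivalent to (H).
\end{theorem}

\subsubsection{The extremal process}

Let $\cE_n=\sum_{|u|=n}\delta_{V(u)-m_n}$. By convergence in law of $\cE_n$ we mean convergence of $\E\prod_{x\in\cE_n}(1-g(x))$ for every continuous $g:\R\to[0,1]$ vanishing near $-\infty$. This is convergence for the vague topology on $(-\infty,+\infty]$, so it includes the maximum. Three objects are attached to the block $t$.

\emph{A martingale limit.} Take a time-homogeneous branching random walk with law $\cL_{f_t}$, and put $U(u)=|u|\kappa_{f_t}(\phi_t)-\phi_tV(u)$. Let $Z_t$ be the almost sure limit of $\sum_{|u|=k}e^{-U(u)}$ if $\mu_{f_t}>0$, and of $\sum_{|u|=k}U(u)e^{-U(u)}$ if $\mu_{f_t}=0$.

\emph{A group.} Let $G_t$ be the smallest closed subgroup of $\R$ such that, for each $p\in[f_t,l_t]$, the atoms of $L_p$ lie almost surely in a deterministic coset $s_p+G_t$. Put
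\[
\Gamma_{t,n}=\sum_{p=f_t}^{l_t}n_ps_p-m_{t,n}+G_t ,
\]
an element of the compact group $\R/G_t$. Note that $G_t=\R$ as soon as one law of the block is non-lattice. For a coset $\Gamma$ of a non-zero closed subgroup, $\m_\Gamma$ denotes Lebesgue measure if $\Gamma=\R$, and the counting measure on $\Gamma$ multiplied by the span otherwise.

\emph{A decoration.} This is a point process $\cD_t$ with largest atom $0$, constructed in Section \ref{sec:last}. Its law depends only on $\cL_{l_t}$ and $\phi_t$.

As in \cite{MM21}, $\cE\circledast\cE'$ denotes the point process obtained by replacing each atom $x$ of $\cE$ by an independent copy of $\cE'$ shifted by $x$. We define $\cE^t(c,\Gamma)=\mathcal P\circledast\cD_t$, where, given $Z_t$, $\mathcal P$ is a Poisson process with intensity $cZ_te^{-\phi_tx}\m_\Gamma(dx)$.

\begin{theorem}\label{thm:process}
Assume (A) and (H). There are sequences $(c_{t,n})_n$, $t\le T$, bounded away from $0$ and $\infty$, with the following property. Along any subsequence on which $c_{t,n}\to c_t$ and $\Gamma_{t,n}\to\Gamma_t$ for all $t$,
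\[
\cE_n\longrightarrow\cE^1(c_1,\Gamma_1)\circledast\dots\circledast\cE^T(c_T,\Gamma_T)\qquad\text{in law}.
\]
Under (H$_0$), $c_{t,n}$ can be taken independent of $n$.
\end{theorem}

By compactness, this describes all limit points of $\cE_n$.

\begin{corollary}\label{cor:nonlattice}
Assume (A) and (H).
\begin{enumerate}
\item[(i)] If $G_1=\R$, there is a bounded sequence $(b_n)$ such that, for all $y\in\R$,
\[
\P(M_n\le m_n+b_n+y)\to\E\big[\exp(-Z_1e^{-\theta_1y})\big].
\]
\item[(ii)] If $G_t=\R$ for all $t$, there is a bounded sequence $(b_n')$ such that $\cE_n$ shifted by $-b_n'$ converges in law to the randomly shifted decorated Poisson process $\cE^1(1,\R)\circledast\dots\circledast\cE^T(1,\R)$. If moreover (H$_0$) holds, then $b_n$ and $b_n'$ can be taken constant.
\end{enumerate}
\end{corollary}

Section \ref{sec:examples} shows that the bounded corrections cannot be dropped in general. We do not try to weaken (A), and when (H) fails we do not determine the correct centring.

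We cut each block into its first, intermediate and last generations. As in \cite{BH14,Luo25,CL26}, we combine a law of large numbers for the first part with a precise deviation estimate for the last. The main new step is the passage through the intermediate generations. There, a reproduction event with $\log X_p$ larger than the distance to the frontier does not occur anywhere in the population. Such events therefore act as a killing of the size-biased line of descent. The inner conditions in (H) say that the total killing rate stays bounded.

Section \ref{sec:spine} introduces the spinal decomposition, and Section \ref{sec:rw} collects random walk estimates. Section \ref{sec:block} treats one block. Section \ref{sec:multi} composes the blocks and proves the main results. Section \ref{sec:examples} discusses examples.

\section{Spinal decomposition of a block}\label{sec:spine}

\subsection{Normalization and change of measure}

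In Sections \ref{sec:spine} and \ref{sec:block} we consider one block alone, started from a single individual. We relabel its stages $1,\dots,Q$, and write $\theta$, $\gamma$, $Z$ for $\phi_t$, $\gamma_t$, $Z_t$. Its length is $N=n_1+\dots+n_Q$, and $p(k)$ is the stage of the $k$-th step. By (A), $\mu_1\ge0\ge\mu_Q$. We write $\gamma=\gamma_-+\gamma_+$, where
\[
\gamma_-=\tfrac12\one_{\{\mu_1=0\}},\qquad\gamma_+=\tfrac12+\tfrac12\one_{\{\mu_Q=0\}} .
\]
Put
\[
U(u)=\sum_{k\le|u|}\kappa_{p(k)}(\theta)-\theta V(u),\qquad \uU(u)=\min_{k\le|u|}U(u_k),\qquad X(u)=\sum_{v\text{ child of }u}e^{U(u)-U(v)} .
\]
For $|u|=N$ we have $V(u)-m_{t,n}=-(U(u)-\gamma\log n)/\theta$, so we study the small values of $U$. Under $\P_x$ the root has $U=x$, and $\P=\P_0$. The process $W_k=\sum_{|u|=k}e^{-U(u)}$ is a martingale in the natural filtration $(\cF_k)$. Hence
\begin{equation}\label{eq:doob}
\P\big(\inf_uU(u)<-y\big)\le\P\big(\sup_kW_k>e^y\big)\le e^{-y}.
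\end{equation}

Under $\hP_x$ the process carries a spine $(w_k)$. The individual $w_{k-1}$ reproduces according to its law biased by $X(w_{k-1})$, and $w_k$ is chosen among its children with probability proportional to $e^{-U}$. All other individuals reproduce as usual. Put $S_k=U(w_k)$. The spinal decomposition (Lyons \cite{Lyo97}, and \cite[Section 2]{Mal15} in this setting) states that
\begin{equation}\label{eq:spine}
\E_x\Big[\sum_{|u|=k}F(u)\Big]=e^{-x}\,\hE_x\big[e^{S_k}F(w_k)\big]
\end{equation}
whenever $F(u)\ge0$ is a function of $u$ and of the first $k$ generations. We write
\[
\Delta_k=S_k-S_{k-1},\qquad\xi_k=\log X(w_{k-1}),\qquad\zeta_k=\xi_k+\Delta_k\ge0 .
\]
The pairs $(\Delta_k,\xi_k)$ are independent. For $p=p(k)$, the step $\Delta_k$ has mean $\mu_p$ and a variance $\sigma_p^2\in(0,\infty)$, and $\hP(\xi_k>x)=\tau_p(x)$. For $i=1,2$, the condition $\E[X_p\log_+^iX_p]<\infty$ is equivalent to $\hE[\zeta_k^i]<\infty$.

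Let $\sG_p$ be the smallest closed subgroup of $\R$ one of whose cosets carries the steps of stage $p$. The closed group generated by $\sG_1,\dots,\sG_Q$ is $\sG=\theta G_t$.

\subsection{The martingale of the first stage}

The mean number of children in the first stage is $\hE[e^{\Delta_1}]>e^{\mu_1}\ge1$, so this stage is supercritical. We realize it, for all $n$, on a single infinite branching random walk with law $\cL_1$. The following facts are known.

\begin{theorem}[\cite{Big77,Lyo97,BK04,Aid13,Che15}]\label{thm:mart}
If the first stage satisfies its condition in (H), then $Z>0$ almost surely on survival. Otherwise $Z=0$ almost surely. If $\mu_1>0$ and the condition holds, then $W_k\to Z$ in $L^1$. If $\mu_1=0$, then $W_k\to0$ almost surely.
\end{theorem}

For $\mu_1=0$ the references add the condition $\E[\widetilde X\log_+\widetilde X]<\infty$, where $\widetilde X=\sum_{|u|=1}U(u)_+e^{-U(u)}$. It follows from finite variance and $\E[X_1\log_+^2X_1]<\infty$. Indeed, write $\widetilde X=X_1y$. Then $X_1y^2\le\sum_{|u|=1}U(u)^2e^{-U(u)}$ by Cauchy--Schwarz, and
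\[
\widetilde X\log_+\widetilde X\le X_1y(\log_+X_1+y)\le\tfrac12X_1\log_+^2X_1+\tfrac32X_1y^2 .
\]

We also have $\min_{|u|=k}U(u)\to\infty$. If $\mu_1=0$ this holds almost surely, because $W_k\to0$. If $\mu_1>0$ it holds in probability, because $\P(\min_{|u|=k}U(u)\le A)\le e^A\hP(S_k\le A)$.

\subsection{The killing rate}

Fix $0<\rho<\min(\beta_1,\beta_Q)/3$ and put $r=\lfloor\rho n\rfloor$ and $N'=N-r$. The three parts of the block are $[0,r]$, $[r,N']$ and $[N',N]$. Let $d_k=\hE_0[S_k]$. Then $d_k=n\,d(k/n)+O(1)$, where $d\ge0$ is continuous, has slope $\mu_p$ on the time interval of stage $p$, and vanishes at both ends of the block. In particular $d_{N'}=-\mu_Qr+O(1)$. Set
\[
h_k=d_k+\sqrt n,\qquad\Theta_n(\eps)=\sum_{r<k\le N'}\tau_{p(k)}(\eps h_k).
\]

\begin{lemma}\label{lem:theta}
If the block satisfies (H), then $\Theta_n(\eps)=O(1)$ for every $\eps>0$. If it satisfies (H$_0$), then $\Theta_n(\eps)\to0$ for every $\eps>0$.

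Suppose that an inner stage violates (H), or that $\mu_Q=0$ and $\E[X_Q\log_+X_Q]=\infty$. Then there is a subsequence along which $\Theta_n(K)\to\infty$ for every $K>0$.
\end{lemma}

\begin{proof}
The part of stage $p$ that lies in $(r,N']$ has length of order $n$. There are three cases.
\begin{enumerate}
\item[(a)] If $d$ vanishes at neither end of this part, then $h_k$ is of order $n$ on it.
\item[(b)] If $d$ vanishes at both ends, then $h_k=\sqrt n+O(1)$.
\item[(c)] If $d$ vanishes at one end only, then $h_k=\sqrt n+|\mu_p|j+O(1)$, where $j$ is the distance from $k$ to that end.
\end{enumerate}
An outer stage is in case (a) if $\mu_p\ne0$ and in case (b) if $\mu_p=0$. Its condition in (H) gives $x\tau_p(x)\to0$ and $x^2\tau_p(x)\to0$ respectively. Since $\tau_p$ is non-increasing, the first two assertions are clear in cases (a) and (b). In case (c) the contribution of the stage is
\[
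\frac1{\eps|\mu_p|}\int_{\eps\sqrt n}^{\eps\sqrt n+\eps|\mu_p|\beta_pn}\tau_p(y)\,dy+o(1).
\]
As $(x-\sqrt x)\tau_p(x)\le\int_{\sqrt x}^x\tau_p$, condition (H) gives $x\tau_p(x)=O(1)$. The above integral then differs from $\int_{\sqrt n}^n\tau_p$ by $O(1)$. The same holds with $o(1)$ under (H$_0$).

We turn to the last assertion. If $x\tau_p(x)$ is unbounded, choose $x_i\to\infty$ and values $n=o(x_i)$ with $n\tau_p(x_i)\to\infty$. This works in all three cases, since $h_k\le Cn$. In case (b), if $x^2\tau_p(x)$ is unbounded, choose values $n=o(x_i^2)$ in the same way. This covers the situation $\mu_Q=0$, $\E[X_Q\log_+X_Q]=\infty$. In case (c), if $x\tau_p(x)$ is bounded, choose values of $n$ with $\int_{\sqrt n}^n\tau_p\to\infty$.
\end{proof}

\section{Some random walk estimates}\label{sec:rw}

Let $(Y_k)$ be a centred random walk with variance $\sigma^2\in(0,\infty)$, started from $x$ under $\P_x$. Put $\underline Y_k=\min_{j\le k}Y_j$ and
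\[
\varphi_\sigma(y)=\frac{e^{-y^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}},\qquad\varphi^+_\sigma(y)=\frac{y_+}{\sigma^2}e^{-y^2/2\sigma^2}.
\]
There is a positive non-decreasing function $R$ on $[0,\infty)$ such that, for $x\ge0$,
\begin{equation}\label{eq:kozlov}
\sqrt k\,\P_x(\underline Y_k\ge0)\to R(x),\qquad \sqrt k\,\P_x(\underline Y_k\ge0)\le C(1+x),\qquad R(x)=\E_x[R(Y_1);Y_1\ge0].
\end{equation}
Moreover $R(x)\sim x\sqrt{2/(\pi\sigma^2)}$ as $x\to\infty$. See \cite{Koz76,AS14} or \cite[Section 2.2]{BM19}. We set $R=0$ on $(-\infty,0)$.

The following classical estimates are discussed in Appendix \ref{app:rw}.

\begin{lemma}\label{lem:rw}
For $k\ge0$, $x\ge0$ and $y\in\R$,
\begin{align}
\P_x(Y_k\in[y,y+1])&\le C(k+1)^{-1/2},\label{eq:conc}\\
\P_x(\underline Y_k\ge0,\ Y_k\in[y,y+1])&\le C\,\frac{1+x}{k+1}\min\Big(1,\frac{1+y_+}{\sqrt{k+1}}\Big),\label{eq:ballot}\\
\sum_{k\ge0}\P_x(\underline Y_k\ge0,\ Y_k\in[y,y+1])&\le C(1+x).\label{eq:green}
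\end{align}
Fix $x\ge0$ and a continuous function $F$ with compact support. Let $\Gamma=\Gamma(k,z)$ be the coset that carries $Y_k-z$, of the smallest closed group one of whose cosets carries the steps. Then, uniformly in $z\in\R$ as $k\to\infty$,
\begin{align}
\sqrt k\,\E_x[F(Y_k-z)]&=\varphi_\sigma(z/\sqrt k)\int F\,d\m_\Gamma+o(1),\label{eq:stone}\\
k\,\E_x[F(Y_k-z);\underline Y_k\ge0]&=R(x)\,\varphi^+_\sigma(z/\sqrt k)\int F\,d\m_\Gamma+o(1).\label{eq:caravenna}
\end{align}
\end{lemma}

By \eqref{eq:kozlov} and \eqref{eq:caravenna}, the law of $Y_k/\sqrt k$ given $\underline Y_k\ge0$ converges to the law with density $\varphi^+_\sigma$.

\section{The extremal process of one block}\label{sec:block}

\subsection{The first generations}

Define
\[
\nu_r=r^{\gamma_-}\sum_{|u|=r}e^{-U(u)}\delta_{(U(u)-d_r)/\sqrt r},\qquad
\nu(dy)=\begin{cases}\varphi_{\sigma_1}(y)\,dy&\text{if }\mu_1>0,\\[2pt] \sqrt{2/(\pi\sigma_1^2)}\;\varphi^+_{\sigma_1}(y)\,dy&\text{if }\mu_1=0.\end{cases}
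\]
The next result is essentially known. See \cite{Big90,Luo25} for $\mu_1>0$ and \cite{AS14,Mad16} for $\mu_1=0$. We derive it in the form we need by the method of Boutaud and Maillard \cite{BM19}.

\begin{proposition}\label{prop:first}
We have $\sup_I|\nu_r(I)-Z\nu(I)|\to0$ in probability, where $I$ ranges over all intervals. Moreover, for $\eps>0$,
\begin{equation}\label{eq:tail}
\E[\min(1,\eps\,\nu_r(\R))]\le C\eps\,(1+\log_+(1/\eps)).
\end{equation}
\end{proposition}

\begin{proof}
If $\mu_1>0$, then \eqref{eq:tail} follows from $\E W_r=1$. If $\mu_1=0$, then by \eqref{eq:doob}, \eqref{eq:spine} and \eqref{eq:kozlov} its left side is at most $e^{-y}+C\eps(1+y)$ for any $y\ge0$. Take $y=\log_+(1/\eps)$.

Since $\nu$ has no atoms, it remains to prove $\nu_r(F)\to Z\nu(F)$ in probability for continuous $F:\R\to[0,1]$. Fix $k$. For $|u|=k$, let $H_u$ be the contribution of the descendants of $u$ to $\nu_r(F)$. If $\mu_1=0$, we count only descendants whose ancestors satisfy $U\ge0$ from generation $k$ on. This changes nothing, outside an event whose probability tends to $0$ as $k\to\infty$.

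By Section \ref{sec:rw} and dominated convergence, as $r\to\infty$,
\[
\sum_{|u|=k}\E[H_u\mid\cF_k]\to\begin{cases}W_k\,\nu(F)&\text{if }\mu_1>0,\\ \sum_{|u|=k}R(U(u))e^{-U(u)}\int F\varphi^+_{\sigma_1}&\text{if }\mu_1=0.\end{cases}
\]
The right side tends to $Z\nu(F)$ as $k\to\infty$. This finishes the proof if $Z=0$ almost surely.

Otherwise the first stage satisfies (H). Splitting each $H_u$ at the level $\eps$ and using conditional independence, we get
\[
\E\Big[\Big|\sum_u(H_u-\E[H_u\mid\cF_k])\Big|\ \Big|\ \cF_k\Big]\le\Big(\eps\sum_u\E[H_u\mid\cF_k]\Big)^{1/2}+2\sum_u\E[H_u;H_u\ge\eps\mid\cF_k].
\]
It suffices to show that the last sum tends to $0$ in probability as $r\to\infty$ and then $k\to\infty$. For $\mu_1>0$ this follows from the uniform integrability of $(W_j)$ and from $\min_{|u|=k}U(u)\to\infty$. For $\mu_1=0$, put $W_j'=\sum_{|u|=j}e^{-U(u)}\one_{\{\uU(u)\ge0\}}$. Proposition 3.2 of \cite{BM19} states that
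\[
\limsup_{j\to\infty}\E_x\big[\sqrt j\,W_j';\sqrt j\,W_j'\ge\eps\big]=o(xe^{-x})\qquad(x\to\infty).
\]
The claim follows, since $\sum_{|u|=k}U(u)e^{-U(u)}$ converges and $\min_{|u|=k}U(u)\to\infty$.
\end{proof}

\subsection{The intermediate generations}

Let $\psi=\varphi_{\sigma_Q}$ if $\mu_Q<0$, and $\psi=\varphi^+_{\sigma_Q}$ if $\mu_Q=0$. For $\omega\in\R$, set
\[
\Sigma_n(\omega)=r^{\gamma_-}\sum_{|u|=N'}e^{-U(u)}\,\psi\Big(\frac{U(u)-d_{N'}}{\sqrt r}\Big)e^{\mathrm i\omega U(u)} .
\]

\begin{proposition}\label{prop:middle}
\begin{enumerate}
\item[(i)] The sequence $r^{\gamma_-}W_{N'}$ is tight. The contribution to it of the individuals with $|U(u)-d_{N'}|>K\sqrt n$ tends to $0$ in probability as $n\to\infty$ and then $K\to\infty$.
\item[(ii)] Suppose that $\Theta_n(\eps)=O(1)$ for all $\eps>0$. Then $r^{\gamma_-}\max_{|u|=N'}e^{-U(u)}=o_\P(1)$, and there is a sequence $(c_n)$, bounded away from $0$ and $\infty$, such that
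\[
\Sigma_n(0)=c_nZ+o_\P(1).
\]
Moreover, $\Sigma_n(\omega)=o_\P(1)$ if the character $e^{\mathrm i\omega\cdot}$ is not trivial on $\sG$. Along any subsequence on which $\Theta_n(\eps)\to0$ for all $\eps>0$, $c_n$ tends to the constant $c_*$ in \eqref{eq:cstar}.
\item[(iii)] Along any subsequence on which $\Theta_n(K)\to\infty$ for all $K>0$, $r^{\gamma_-}W_{N'}\to0$ in probability.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bP_n$ be the $\cF_r$-measurable finite measure under which $(S_r-d_r)/\sqrt r$ is distributed according to $\nu_r$ and, independently, the pairs $(\Delta_k,\xi_k)_{r<k\le N'}$ have their spinal laws. Define the deterministic measure $\bP_n^*$ in the same way, with $\nu$ in place of $\nu_r$. A function $F$ of these variables can be evaluated along the ancestral line of any $u$ with $|u|=N'$. By \eqref{eq:spine},
\begin{equation}\label{eq:Pn}
\E\Big[r^{\gamma_-}\sum_{|u|=N'}e^{-U(u)}F(u)\ \Big|\ \cF_r\Big]=\bP_n[F].
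\end{equation}
Introduce the events
\[
\cT_K=\Big\{\max_{r\le k\le N'}|S_k-d_k|\le K\sqrt n\Big\},\qquad \mathcal N_\eps=\Big\{\min_{r\le k\le N'}S_k\in[-n^{1/4},\eps\sqrt n]\Big\}.
\]
By Proposition \ref{prop:first} and Kolmogorov's inequality, $\bP_n(\cT_K^c)\to0$ in probability as $n\to\infty$ and then $K\to\infty$. With \eqref{eq:Pn} this proves (i).

Given the steps, $\mathcal N_\eps$ confines $S_r$ to an interval of length $\eps\sqrt n+n^{1/4}$. As $\nu$ has a bounded density, $\bP_n(\mathcal N_\eps)\to0$ in probability as $n\to\infty$ and then $\eps\to0$. Both statements also hold for $\bP_n^*$. Finally, there is $\eps'=\eps'(\eps,K)>0$ such that, for large $n$,
\begin{equation}\label{eq:tube}
\cT_K\cap\{\min_kS_k>\eps\sqrt n\}\subset\{S_{k-1}-n^{1/4}>\eps'h_k\text{ for all }r<k\le N'\}.
\end{equation}
Indeed, on the left-hand event, $h_k\le S_{k-1}+(K+2)\sqrt n\le(1+(K+2)/\eps)S_{k-1}$.

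\smallskip
\emph{Step 1: killing, and proof of (iii).} Define
\[
\cK^\pm=\{S_r\ge0,\ \ \xi_k\le S_{k-1}\pm n^{1/4}\text{ for all }r<k\le N'\}.
\]
We have $e^{-U(v)}X(v)\le W_{|v|+1}$ for every $v$, and $\min_{|v|=r}U(v)\to\infty$. So by \eqref{eq:doob}, with probability tending to $1$, every individual of generation $N'$ satisfies $\cK^+$.

On $\cK^+\cap\cT_K$ we have $\xi_k\le(K+2)h_k$ for all $k$, if $n$ is large. Hence
\[
\bP_n(\cK^+)\le\bP_n(\cT_K^c)+\nu_r(\R)\,e^{-\Theta_n(K+2)},
\]
and (iii) follows from \eqref{eq:Pn}. From now on we assume the hypothesis of (ii).

\smallskip
\emph{Step 2: the exact killing level does not matter.} We claim that
\begin{equation}\label{eq:sandwich}
\bP_n(\cK^+\setminus\cK^-)=o_\P(1).
\end{equation}
Since $\zeta_k\ge0$, we have $\min_kS_k\ge-n^{1/4}$ on $\cK^+$. By \eqref{eq:tube},
\[
\cK^+\setminus\cK^-\subset\cT_K^c\cup\mathcal N_\eps\cup\bigcup_{r<k\le N'}\big\{\xi_k>\eps'h_k,\ |S_{k-1}-\xi_k|\le n^{1/4}\big\}.
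\]
Given the steps, the last inequality confines $S_r$ to an interval of length $2n^{1/4}$. The union over $k$ therefore has mass at most $\Theta_n(\eps')\sup\nu_r(I)$, where $I$ ranges over intervals of length $2n^{1/4}/\sqrt r$. This is $o_\P(1)$, which proves \eqref{eq:sandwich}.

Thus the individuals that do not satisfy $\cK^-$ contribute $o_\P(1)$ to $r^{\gamma_-}W_{N'}$. Those that do satisfy it have $U(u)\ge n^{1/4}$. This gives the assertion about $\max e^{-U(u)}$.

\smallskip
\emph{Step 3: concentration.} For $|v|=r$, let $H_v$ be the sum of $e^{-U(u)}$ over the descendants $u$ of $v$ at generation $N'$ that satisfy $\cK^-$. Apply \eqref{eq:spine} to the subtree of $v$. Given the spine and its children, the expected value of $\sum_{|u|=N'}e^{-U(u)}$ in this subtree is at most $\sum_ke^{\xi_k-S_{k-1}}$. On $\cK^-$ this is at most $Ne^{-n^{1/4}}$. Hence
\[
\E[H_v^2\mid\cF_r]\le e^{-U(v)}Ne^{-n^{1/4}}.
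\]
The subtrees are independent given $\cF_r$. So the conditional variance of the part of $\Sigma_n(\omega)$ coming from $\cK^-$ is at most $Cr^{\gamma_-}Ne^{-n^{1/4}}\nu_r(\R)=o_\P(1)$. With Step 2, we obtain
\begin{equation}\label{eq:lln}
\Sigma_n(\omega)=\bP_n\Big[\one_{\cK^-}\,\psi\Big(\frac{S_{N'}-d_{N'}}{\sqrt r}\Big)e^{\mathrm i\omega S_{N'}}\Big]+o_\P(1).
\end{equation}

\smallskip
\emph{Step 4: the case $\omega=0$.} Given the steps, $\one_{\cK^-}$ is a non-decreasing function of $S_r$, and $\psi$ has bounded variation. The right side of \eqref{eq:lln} is thus the integral against $\nu_r$ of a function whose supremum and total variation are bounded uniformly in $n$. Proposition \ref{prop:first} yields $\Sigma_n(0)=c_nZ+o_\P(1)$, with
\begin{equation}\label{eq:cn}
c_n=\bP_n^*\Big[\one_{\cK^-}\,\psi\Big(\frac{S_{N'}-d_{N'}}{\sqrt r}\Big)\Big]\le C .
\end{equation}

To bound $c_n$ from below, let $\mathcal X=\{\xi_k\le h_k/2\text{ for all }r<k\le N'\}$. For large $n$, its probability is at least $e^{-2\Theta_n(1/2)}\ge c$. Given $\mathcal X$, the steps are independent and have bounded variances. By Cauchy--Schwarz, the conditioning changes the mean of $\Delta_k$ by at most $C\tau_{p(k)}(h_k/2)^{1/2}$. These changes add up to at most $C(n\Theta_n(1/2))^{1/2}\le C\sqrt n$. So there is $K$ such that, with conditional probability at least $1/2$,
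\[
|(S_k-d_k)-(S_r-d_r)|\le K\sqrt n\quad\text{for all }k .
\]
Suppose in addition that $S_r-d_r\in[(K+1)\sqrt n,(K+2)\sqrt n]$, an event of $\bP_n^*$-mass at least $c$. Then $S_k\ge h_k$ for all $k$, so $\cK^-$ holds. Also $S_{N'}-d_{N'}\in[\sqrt n,(2K+2)\sqrt n]$, so the factor $\psi$ is bounded below. Hence $\liminf c_n>0$, and we may modify finitely many terms of $(c_n)$.

Suppose now that $\Theta_n(\eps)\to0$ for all $\eps$. We have $\cK^-\subset\{\min_kS_k\ge0\}$. By \eqref{eq:tube}, the difference of these events has $\bP_n^*$-mass at most $\bP_n^*(\cT_K^c\cup\mathcal N_\eps)+C\Theta_n(\eps')$. So we may replace $\cK^-$ by $\{\min_kS_k\ge0\}$ in \eqref{eq:cn}.

Put $\beta=\beta_1+\dots+\beta_Q$. By Donsker's theorem, under $\bP_n^*/\nu(\R)$ the process $(S_{\lfloor ns\rfloor}-d_{\lfloor ns\rfloor})/\sqrt n$, $s\in[\rho,\beta-\rho]$, converges to a process $\Upsilon$. Here $\Upsilon_\rho/\sqrt\rho$ has law $\nu/\nu(\R)$, and $\Upsilon$ evolves as a Brownian motion with variance $\sigma_p^2$ in stage $p$. Jointly, $\min_kS_k/\sqrt n$ converges to $\min\{\Upsilon_s:d(s)=0\}\in(-\infty,+\infty]$. This variable has no atom at $0$, because $\Upsilon_\rho$ has a density. Therefore $c_n$ tends to
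\begin{equation}\label{eq:cstar}
c_*=\nu(\R)\,\E\big[\psi(\Upsilon_{\beta-\rho}/\sqrt\rho);\ \Upsilon_s>0\text{ whenever }d(s)=0\big].
\end{equation}

\smallskip
\emph{Step 5: non-trivial characters.} If $e^{\mathrm i\omega\cdot}$ is not trivial on $\sG$, then the characteristic function $\chi$ of the steps of some stage satisfies $|\chi(\omega)|<1$. Fix $j\ge1$, and let $\mathcal W\subset(r,N']$ be a window of $j$ consecutive steps of that stage. Let $\widetilde S$ be the walk obtained by setting the steps in $\mathcal W$ to zero, and put
\[
\widetilde\cK=\{S_r\ge0,\ \ \xi_k\le\widetilde S_{k-1}\text{ for all }k\in(r,N']\setminus\mathcal W\}.
\]
On $\widetilde\cK$ the walk is non-negative when it enters the window. Hence $\cK^-\subset\widetilde\cK\subset\cK^+$ on the event $\{\sum_{k\in\mathcal W}(|\Delta_k|+|\xi_k|)\le n^{1/4}\}$, whose probability tends to $1$.

By \eqref{eq:sandwich} and the uniform continuity of $\psi$, we may replace $\cK^-$ by $\widetilde\cK$ in \eqref{eq:lln}, and $S$ by $\widetilde S$ inside $\psi$. The steps in $\mathcal W$ then appear only in the exponential, so
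\[
|\Sigma_n(\omega)|\le C\nu_r(\R)|\chi(\omega)|^j+o_\P(1).
\]
As $j$ is arbitrary, $\Sigma_n(\omega)=o_\P(1)$.
\end{proof}

\subsection{The last generations}\label{sec:last}

In this subsection the branching random walk is time-homogeneous, with the law of stage $Q$. We write $\mu=\mu_Q\le0$, $\sigma=\sigma_Q$ and $X=X_Q$, and we let $\mathsf s+\sG_Q$ be the coset that carries the steps. For measurable $g:\R\to[0,1]$, put
\[
\Phi_r(g,z)=1-\E_z\prod_{|u|=r}(1-g(U(u))).
\]
Mark each $u$ of generation $r$ independently with probability $g(U(u))$. Then $\Phi_r(g,z)$ is the probability that some individual is marked.

\subsubsection{An upper bound}

The next lemma does not use (H). Its proof splits a path at its minimum, as in \cite{Aid13}.

\begin{lemma}\label{lem:upper}
Let $\eta>1$. There is $C$ such that, for all $r\ge1$ and $z,A\in\R$,
\begin{equation}\label{eq:upper}
g\le e^{-\eta(\cdot-A)}\quad\Longrightarrow\quad\Phi_r(g,z)\le Cr^{-\gamma_+}e^{A-z}.
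\end{equation}
If $\mu=0$, then for all $A,L\ge0$,
\begin{equation}\label{eq:barrier}
\P_z(\exists\,|u|=r:\ U(u)\le A,\ \uU(u)<-L)\le Ce^{A-L/7}\,r^{-1}e^{-z}.
\end{equation}
\end{lemma}

\begin{proof}
By translation we may assume $A=0$. If $\mu<0$, then \eqref{eq:spine} and \eqref{eq:conc} show that the expected number of marked individuals is at most $Cr^{-1/2}e^{-z}\sum_{y\in\Z}e^y\min(1,e^{-\eta y})$.

Let $\mu=0$. For $l\in\Z$, let $E_l$ be the event that some marked $u$ has $\uU(u)\in[l,l+1)$. Such a $u$ has an ancestor $v$, at some generation $k \le r$, with $l\le\uU(v)\le U(v)<l+1$. The expected number of such individuals $v$ at generation $k$ is at most $e^{l+1-z}\mathsf q_k$, where
\[
\mathsf q_k=\hP_z\big(\min_{j\le k}S_j\ge l,\ S_k<l+1\big).
\]
By time reversal, \eqref{eq:ballot} and \eqref{eq:green}, we have $\mathsf q_k\le C/(k+1)$ and $\sum_k\mathsf q_k\le C$.

By \eqref{eq:ballot}, the expected number of marked descendants of $v$ whose path stays above $l$ is at most
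\[
\frac C{(r-k+1)^{3/2}}\sum_{y\ge0}(1+y)e^y\min(1,e^{-\eta(l+y)})\le\frac C{(r-k+1)^{3/2}}\times\begin{cases}e^{-\eta l}&\text{if }l\ge0,\\(1+|l|)e^{|l|}&\text{if }l<0.\end{cases}
\]
For $l<0$ we bound the probability that such a descendant exists using $\min(1,x)\le x^{5/6}$. Since $\sum_{k\le r}\mathsf q_k(r-k+1)^{-5/4}\le C/r$, we get
\[
\P_z(E_l)\le Cr^{-1}e^{-z}\times\begin{cases}e^{-(\eta-1)l}&\text{if }l\ge0,\\(1+|l|)e^{-|l|/6}&\text{if }l<0.\end{cases}
\]
Summing over $l$ gives both statements.
\end{proof}

\subsubsection{The decoration}

We read the spine backwards, as in \cite{ABBS13,BBCM18,Luo24}. Take independent \emph{layers} $j=1,2,\dots$. The $j$-th layer consists of one spinal reproduction event, with variables $(\Delta_j,\xi_j,\zeta_j)$, together with independent branching random walks of length $j-1$ issued from the non-spinal children.

Put $B_j=-(\Delta_1+\dots+\Delta_j)$. Place the parent of layer $j$ at $B_j$, so that its spinal child is at $B_{j-1}$. Let $\cD^{(j)}$ be the point measure of the final positions of the branching random walks of layer $j$, and put
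\[
\cD_{[b]}=\delta_0+\sum_{j\le b}\cD^{(j)},\qquad\cD=\cD_{[\infty]}.
\]
Under $\hP_z$, the triple $\big(S_r,(S_{r-j}-S_r)_{j\le r},\sum_{|u|=r}\delta_{U(u)-S_r}\big)$ has the law of $\big(z-B_r,(B_j)_{j\le r},\cD_{[r]}\big)$.

We now define events $\cB_L^b$ and measures $\Q_L$, for $L\ge0$.
\begin{itemize}
\item If $\mu<0$, then $\cB_L^b$ is the sure event and $\Q_L=\P$.
\item If $\mu=0$, then $\cB_L^b=\{\min_{j\le b}B_j\ge-L\}$, and $\Q_L$ is the measure with density $R(L+B_b)\one_{\cB_L^b}$ with respect to $\P$ on the first $b$ layers, for every $b$. Here $R$ is the function of \eqref{eq:kozlov} for the walk $B$. The measure $\Q_L$ exists because $R$ is harmonic, and its mass is $R(L)$.
\end{itemize}
The measures $\Q_L$ increase with $L$ to a measure $\Q$. Set
\[
\Lambda(\cD)=\frac{\one_{\{\cD((-\infty,0))=0\}}}{\cD(\{0\})},\qquad\Pi=\Q[\Lambda(\cD);\cD\in\cdot\,],
\]
and let $|\Pi|$ be the total mass of $\Pi$. The decoration $\cD_t$ of Theorem \ref{thm:process} is the image under $y\mapsto-y/\theta$ of a point process with law $\Pi/|\Pi|$.

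Call $g$ a \emph{test function} if $g:\R\to[0,1]$ is continuous and vanishes near $+\infty$. For a test function $g$ and a coset $\Gamma$, put
\[
J_g(\Gamma)=\int e^y\int\Big(1-\prod_{x\in\cD}(1-g(y+x))\Big)\,\Pi(d\cD)\,\m_\Gamma(dy).
\]
Part (i) of the next proposition is a Laplace functional version of deviation estimates for the maximum due to Luo \cite{Luo24} when $\mu<0$, and to Chataignier and Luo \cite{CL26} when $\mu=0$.

\begin{proposition}\label{prop:last}
Let $g$ be a test function.
\begin{enumerate}
\item[(i)] Suppose that the last stage satisfies (H). Then $0<|\Pi|<\infty$, and $\Pi$ is carried by locally finite point measures. For every $K$, uniformly in $|z+\mu r|\le K\sqrt r$,
\begin{equation}\label{eq:last}
r^{\gamma_+}e^z\,\Phi_r(g,z)=\psi\Big(\frac{z+\mu r}{\sqrt r}\Big)J_g(z+r\mathsf s+\sG_Q)+o(1).
\end{equation}
\item[(ii)] Suppose that the last stage violates (H). If $\mu=0$, suppose also that $\E[X\log_+X]<\infty$. Then $\sup_zr^{\gamma_+}e^z\Phi_r(g,z)\to0$.
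\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i)]
Throughout, $z$ ranges over $|z+\mu r|\le K\sqrt r$.

\smallskip
\emph{Step 1: distant layers are negligible.} Fix $A,L\ge0$ and a compact interval $I$. Let $E_j=\{\cD^{(j)}((-\infty,A])>0\}$. We claim that
\begin{equation}\label{eq:far}
\lim_{b\to\infty}\Q_L\Big(\bigcup_{j>b}E_j\Big)=0,\qquad
\lim_{b\to\infty}\limsup_{r\to\infty}\sup_zr^{\gamma_+}\P\Big(\bigcup_{b<j\le r}E_j,\ \cB_L^r,\ z-B_r\in I\Big)=0 .
\end{equation}
Given the spinal reproduction events, $\int e^{-x}\cD^{(j)}(dx)$ has mean at most $e^{\xi_j-B_j}=e^{\zeta_j-B_{j-1}}$. So each $\cD^{(j)}$ is finite on left half-lines, and $E_j$ has conditional probability at most
\[
\pi_j=\min(1,e^{A+\zeta_j-B_{j-1}}).
\]

Let $\mu<0$. Then $B_j/j\to|\mu|$ and $\zeta_j/j\to0$ almost surely. So $\sum_j\pi_j<\infty$, which gives the first limit. For the layers $b<j\le r/2$, the second limit follows from the first, by applying \eqref{eq:conc} to the steps after $r/2$. On $\{z-B_r\in I\}$ we have
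\[
\sum_{r/2<j\le r}\pi_j\le\sum_{r/2<j\le r}\exp\big(C\sqrt r+\zeta_j+B_r-B_{j-1}-|\mu|r\big).
\]
The right side depends only on the layers $j>r/2$. It tends to $0$ in probability, since $B_r-B_{j-1}\le|\mu|r/2+o_\P(r)$ and $\zeta_j=o_\P(r)$ uniformly in these $j$. Applying \eqref{eq:conc} to the first $\lfloor r/2\rfloor$ steps finishes this case.

Let $\mu=0$. For integers $y\ge0$, put
\[
\varpi(y)=\E\big[(1+y+|\Delta_1|)\min(1,e^{A+L+\zeta_1-y})\big].
\]
Then $\sum_y\varpi(y)\le C\,\E[(1+\zeta_1+|\Delta_1|)^2]<\infty$. Decompose according to the integer part $y$ of $L+B_{j-1}$. By \eqref{eq:green},
\[
\sum_{j\ge1}\E\big[(1+L+B_j)\pi_j;\cB_L^j\big]\le C\sum_y\varpi(y)<\infty .
\]
This gives the first limit. It also handles the layers $j\le r/2$ in the second, by the Markov property at time $j$ and \eqref{eq:ballot}.

For $j>r/2$, \eqref{eq:ballot} shows that the event $\cB_L^{j-1}\cap\{L+B_{j-1}\in[y,y+1)\}$ has probability at most $Cr^{-1}\min(1,(1+y)/\sqrt r)$. After step $j$, the walk $L+B$ must stay non-negative for $r-j$ steps and end in $L+z-I$. We bound the probability of this by starting the walk from $y+1-\Delta_j$ and enlarging the target interval by $1$. By \eqref{eq:green}, the sum of these bounds over the number of remaining steps is at most $C(1+y+|\Delta_j|)$. The layers $j>r/2$ therefore contribute at most
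\[
\frac Cr\sum_{y\ge0}\min\Big(1,\frac{1+y}{\sqrt r}\Big)\varpi(y)=o(1/r).
\]
This proves \eqref{eq:far}. In particular, $\cD$ is finite on left half-lines, $\Q$-almost everywhere.

\smallskip
\emph{Step 2: a local limit theorem.} Let $F(y,\cD)$ be bounded, continuous in $y$ and zero for $y\notin I$. Assume that it depends on $\cD$ only through its restriction to $(-\infty,A]$. With $\Gamma=z+r\mathsf s+\sG_Q$, we claim that, uniformly in $z$,
\begin{equation}\label{eq:local}
r^{\gamma_+}\E[F(z-B_r,\cD_{[r]});\cB_L^r]=\psi\Big(\frac{z+\mu r}{\sqrt r}\Big)\int\Q_L[F(y,\cD)]\,\m_\Gamma(dy)+o(1).
\end{equation}
By \eqref{eq:far}, it suffices to prove this with $\cD_{[b]}$ on both sides, for fixed $b$. Condition on the first $b$ layers, and apply \eqref{eq:stone} or \eqref{eq:caravenna} to the remaining $r-b$ steps. The bounds \eqref{eq:conc} and \eqref{eq:ballot} allow dominated convergence. If $\mu=0$, the factor $R(L+B_b)$ from \eqref{eq:caravenna} is the density of $\Q_L$. This proves \eqref{eq:local}.

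\smallskip
\emph{Step 3: conclusion.} For $|u|=r$, write $\cD_u=\sum_{|v|=r}\delta_{U(v)-U(u)}$. If generation $r$ is not empty, then $\sum_u\Lambda(\cD_u)=1$.

Choose $A_0$ larger than the span of $\sG_Q$, and a continuous function $\chi$ with $\one_{[-A_0,A_0]}\le\chi\le\one_{[-A_0-1,A_0+1]}$. Put $p_r=\P_z(\min_{|u|=r}U(u)\le A_0+1)$, with $z=-\mu r+\sqrt r$. For both functions
\[
F_1(y,\cD)=e^y\chi(y)\Lambda(\cD),\qquad F_2(y,\cD)=\frac{e^y\chi(y)}{\cD((-\infty,2A_0+2])},
\]
we have $\sum_ue^{-U(u)}F_i(U(u),\cD_u)\le\one_{\{\min U\le A_0+1\}}$. By \eqref{eq:spine},
\[
\E[F_i(z-B_r,\cD_{[r]});\cB_L^r]\le e^zp_r\qquad(i=1,2).
\]
For $i=1$, \eqref{eq:local} and \eqref{eq:upper} bound $\Q_L[\Lambda(\cD)]$ uniformly in $L$. Hence $|\Pi|<\infty$. For $i=2$, \eqref{eq:local} and the local finiteness of $\cD$ give
\begin{equation}\label{eq:positive}
\liminf_{r\to\infty}r^{\gamma_+}e^zp_r>0 .
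\end{equation}

Now let $g$ vanish on $[A_1,\infty)$, with $A_1\ge0$. We have
\[
\Phi_r(g,z)=\E_z\Big[\sum_{|u|=r}\Lambda(\cD_u)\Big(1-\prod_{x\in\cD_u}(1-g(U(u)+x))\Big)\Big],
\]
and only minimal individuals with $U(u)\le A_1$ contribute. Insert in the sum a continuous cut-off of $U(u)$, equal to $1$ on $[-A_2,\infty)$ and to $0$ on $(-\infty,-A_2-1]$. If $\mu=0$, insert also the indicator of $\{\uU(u)\ge U(u)-L\}$. By Lemma \ref{lem:upper}, these changes cost at most $C(e^{-A_2}+e^{-L/7})r^{-\gamma_+}e^{-z}$.

By \eqref{eq:spine}, the modified expression is $e^{-z}\E[F(z-B_r,\cD_{[r]});\cB_L^r]$ for a function $F$ as in Step 2. Apply \eqref{eq:local}, and let $A_2,L\to\infty$. Since $|\Pi|<\infty$, the integral in \eqref{eq:local} tends to $J_g(\Gamma)$ uniformly in $\Gamma$. This proves \eqref{eq:last}. Finally, apply \eqref{eq:last} to a test function $g\ge\one_{(-\infty,A_0+1]}$. Together with \eqref{eq:positive}, this shows that $|\Pi|>0$.
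\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to bound $\P_z(\min_{|u|=r}U(u)\le A)$ for $A\ge0$. Fix $L\ge0$ and $b<b'$, and let $r\ge2b'$. If $\mu=0$, we discard all individuals with $\uU<-L$. The cost of this is given by \eqref{eq:barrier}.

Call an individual $v$ of generation $r-j$, with $b<j\le b'$, \emph{prolific} if $X(v)>j^2e^{U(v)}$. If $\mu<0$, then by \eqref{eq:spine} and \eqref{eq:conc} the expected number of prolific individuals at generation $r-j$ is at most
\[
Cr^{-1/2}e^{-z}\sum_{y\in\Z}e^y\,\P(X>j^2e^y)\le Cr^{-1/2}e^{-z}j^{-2}.
\]
If $\mu=0$, we use \eqref{eq:ballot} for the reversed walk, and get the bound
\[
Cr^{-1}e^{-z}\sum_{y\ge-L-1}(2+L+y)e^y\,\P(X>j^2e^y)\le C_L\,r^{-1}e^{-z}j^{-2}\,\E[X(1+\log_+X)].
\]

Consider an individual $u$ of generation $r$ that is not discarded, has $U(u)\le A$, and has no prolific ancestor. Its ancestral line, read backwards, satisfies $\cB^r_{L+A}$ and
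\[
\mathcal A_{b,b'}=\{\zeta_j\le A+B_{j-1}+2\log j\text{ for all }b<j\le b'\}.
\]
By \eqref{eq:spine}, the Markov property at time $b'$, and \eqref{eq:conc} or \eqref{eq:ballot}, the expected number of such $u$ is at most $Cr^{-\gamma_+}e^{-z}\Q_{L+A}(\mathcal A_{b,b'})$. Altogether,
\[
\limsup_{r\to\infty}\sup_zr^{\gamma_+}e^z\,\P_z\big(\min_{|u|=r}U(u)\le A\big)\le Ce^{-L/7}+\frac{C_L}b+C\,\Q_{L+A}(\mathcal A_{b,b'}).
\]
We let $b'$, then $b$, then $L$ tend to infinity. It remains to prove that, for each $L$,
\begin{equation}\label{eq:io}
\zeta_j>A+B_{j-1}+2\log j\quad\text{infinitely often, $\Q_L$-almost everywhere.}
\end{equation}
If $\mu<0$, then $\E\zeta_1=\infty$. So $\limsup\zeta_j/j=\infty$, whereas $B_j/j\to|\mu|$, and \eqref{eq:io} follows.

If $\mu=0$, then $\E\zeta_1^2=\infty$, and we use a Borel--Cantelli argument in the spirit of \cite{Che15}. We work under the probability $\Q_L/R(L)$. By Section \ref{sec:rw}, $B_j/\sqrt j$ converges in law to the probability density $\sqrt{2/(\pi\sigma^2)}\,y\,\varphi_\sigma^+(y)$. Given $\delta>0$, we may therefore choose $\eps$ and $K$ such that the event $O_j=\{\eps\sqrt j\le B_{j-1}\le K\sqrt j\}$ has probability at least $1-\delta$ for large $j$.

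On $O_j\cap\{|\Delta_j|\le\eps\sqrt j/2\}$, the ratio $R(L+B_j)/R(L+B_{j-1})$ is bounded below. So, for large $j$, the conditional probability of the $j$-th event in \eqref{eq:io}, given the previous layers, is at least $c\,\mathsf a_j\one_{O_j}$, where
\[
\mathsf a_j=\P\big(\zeta_1>2K\sqrt j,\ |\Delta_1|\le\eps\sqrt j/2\big).
\]
We have $\sum_j\mathsf a_j=\infty$, because $\E\zeta_1^2=\infty$ and $\E\Delta_1^2<\infty$. Hence $\sum_j\mathsf a_j\one_{O_j}=\infty$ with probability at least $1-\delta$. Otherwise this series would be bounded on an event of probability larger than $\delta$, and taking its expectation on that event would give a contradiction. L\'evy's conditional Borel--Cantelli lemma now yields \eqref{eq:io}, since $\delta$ is arbitrary.
\end{proof}

\subsection{The whole block}

We return to the block. Put
\[
\Phi^{(n)}(g)=1-\E\prod_{|u|=N}\big(1-g(U(u)-\gamma\log n)\big),
\]
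and let $\Gamma_n=-\theta\,\Gamma_{t,n}$. This is the coset of $\sG$ that carries $U(u)-\gamma\log n$ for $|u|=N$.

\begin{theorem}\label{thm:block}
\begin{enumerate}
\item[(i)] Let $\eta>1$ and $0<\delta<1$. For large $n$ and all $A\in\R$, if $g\le e^{-\eta(\cdot-A)}$ then $\Phi^{(n)}(g)\le Ce^{\delta A}$.
\item[(ii)] If the block satisfies (H), then for every test function $g$,
\[
1-\Phi^{(n)}(g)=\E\big[\exp\big(-\rho^{-\gamma}c_nZ\,J_g(\Gamma_n)\big)\big]+o(1).
\]
\item[(iii)] If the block violates (H), there is a subsequence along which $\Phi^{(n)}(g)\to0$ for every test function $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $|u|=N'$, put $\Phi_u=\Phi_r(g,U(u)-\gamma\log n)$. By the branching property,
\[
1-\Phi^{(n)}(g)=\E\prod_{|u|=N'}(1-\Phi_u).
\]
If $g\le e^{-\eta(\cdot-A)}$, then \eqref{eq:upper} gives
\begin{equation}\label{eq:phiu}
\Phi_u\le Ce^A\,r^{\gamma_-}e^{-U(u)}.
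\end{equation}
Hence $\Phi^{(n)}(g)\le\E\min(1,Ce^Ar^{\gamma_-}W_{N'})$. Jensen's inequality given $\cF_r$ and \eqref{eq:tail} prove (i).

We prove (iii). If the first stage violates (H), then $Z=0$, so $r^{\gamma_-}W_{N'}\to0$ in probability by Proposition \ref{prop:first}. In the situations of the last assertion of Lemma \ref{lem:theta}, the same holds along a subsequence, by Proposition \ref{prop:middle}(iii). In both cases we conclude with \eqref{eq:phiu}. In the only remaining case, Proposition \ref{prop:last}(ii) gives $\sum_u\Phi_u\le o(1)\,r^{\gamma_-}W_{N'}=o_\P(1)$.

We prove (ii). By Lemma \ref{lem:theta}, Proposition \ref{prop:middle}(ii) applies. With \eqref{eq:phiu} it gives $\max_u\Phi_u=o_\P(1)$. So it suffices to show that
\[
\sum_u\Phi_u=\rho^{-\gamma}c_nZJ_g(\Gamma_n)+o_\P(1).
\]
Put $\mathsf j(x)=J_g(x+\sG_Q)$. By dominated convergence, $\mathsf j$ is continuous, and it is $\sG_Q$-periodic. We use \eqref{eq:last} for the individuals with $|U(u)-d_{N'}|\le K\sqrt n$. For the others we use \eqref{eq:phiu} and Proposition \ref{prop:middle}(i). Since $\psi$ is uniformly continuous and $d_{N'}=-\mu_Qr+O(1)$, this gives
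\[
\sum_u\Phi_u=\rho^{-\gamma}\,r^{\gamma_-}\sum_{|u|=N'}e^{-U(u)}\,\psi\Big(\frac{U(u)-d_{N'}}{\sqrt r}\Big)\,\mathsf j\big(U(u)-\gamma\log n+r\mathsf s\big)+o_\P(1).
\]
All the arguments of $\mathsf j$ here lie in $\Gamma_n$. Moreover, $J_g(\Gamma_n)$ is the average of $\mathsf j$ over the compact set $\Gamma_n/\sG_Q$.

It remains to see that $\mathsf j$ can be replaced by this average, after which Proposition \ref{prop:middle}(ii) gives the result. By uniform approximation, it is enough to check this for a character $e^{\mathrm i\omega\cdot}$ that is trivial on $\sG_Q$. If it is trivial on $\sG$, it is constant on $\Gamma_n$. If not, its average is $0$, and $\Sigma_n(\omega)=o_\P(1)$.
\end{proof}

\section{Extension to several blocks}\label{sec:multi}

We now compose the blocks, by induction as in \cite{Mal15}. Let $\cE_{t,n}$ be the point process of the final positions of block $t$ alone, shifted by $-m_{t,n}$. By the branching property, $\cE_n$ has the law of $\cE_{1,n}\circledast\dots\circledast\cE_{T,n}$. For $g:\R\to[0,1]$, put
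\[
\Psi_{t,n}g(x)=1-\E\prod_{y\in\cE_{t,n}}(1-g(x+y)),\qquad\|g\|_\eta=\sup_xe^{-\eta x}|g(x)| .
\]
Then
\begin{equation}\label{eq:compose}
1-\E\prod_{x\in\cE_n}(1-g(x))=\Psi_{1,n}\cdots\Psi_{T,n}g(0).
\end{equation}

\begin{lemma}\label{lem:compose}
Let $0<\eta'<\phi_t<\eta$. For large $n$ and all $g,g':\R\to[0,1]$,
\begin{equation}\label{eq:holder}
\|\Psi_{t,n}g-\Psi_{t,n}g'\|_{\eta'}\le C\|g-g'\|_\eta^{\eta'/\eta}.
\end{equation}
Suppose that, along a subsequence, $\cE_{t,n}$ converges in law to a point process, possibly empty, with associated operator $\Psi_t$. Let $g$ be continuous with $\|g\|_\eta<\infty$, and let $\|g_n-g\|_\eta\to0$. Then $\Psi_tg$ is continuous, $\|\Psi_tg\|_{\eta'}<\infty$, and $\|\Psi_{t,n}g_n-\Psi_tg\|_{\eta'}\to0$ along this subsequence.
\end{lemma}

\begin{proof}
Coupling the marks through uniform random variables gives $|\Psi_{t,n}g-\Psi_{t,n}g'|\le\Psi_{t,n}|g-g'|$. Apply Theorem \ref{thm:block}(i) to the function $y\mapsto|g-g'|(x-y/\phi_t)$, with exponents $\eta/\phi_t$ and $\delta=\eta'/\phi_t$. This gives \eqref{eq:holder}. By monotone convergence, $\Psi_t$ satisfies the same bound on continuous functions.

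For the second part, \eqref{eq:holder} allows us to take $g_n=g$. Choose $\eta'<\eta_1<\phi_t<\eta_2<\eta$. The function $e^{-\eta_2x}g(x)$ is continuous and vanishes at $\pm\infty$. So $g$ is a $\|\cdot\|_{\eta_2}$-limit of continuous functions with compact support, and $\Psi_{t,n}g\to\Psi_tg$ pointwise. For the same reason, $\|g(\cdot+y)-g\|_{\eta_2}\to0$ as $y\to0$. So the functions $\Psi_{t,n}g$ are equicontinuous on compact sets, and the convergence is locally uniform. All these functions are bounded by $\min(1,Ce^{\eta_1x})$, so the convergence holds in $\|\cdot\|_{\eta'}$.
\end{proof}

From now on we fix $0<\eta_0<\phi_1<\eta_1<\dots<\phi_T<\eta_T$. By \eqref{eq:compose} and \eqref{eq:holder},
\begin{equation}\label{eq:righttail}
\P(M_n\ge m_n+y)\le Ce^{-\eta_0y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:process}]
For block $t$, put $c_{t,n}=\phi_t\rho^{-\gamma}|\Pi|\,c_n$. By Proposition \ref{prop:middle}(ii) and Lemma \ref{lem:theta}, this sequence is bounded away from $0$ and $\infty$, and it converges under (H$_0$). In that case we replace it by its limit.

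The function $J_g$ is continuous on $\R/\sG$. Make the change of variables $x=-y/\phi_t$ in Theorem \ref{thm:block}(ii), and use the exponential formula for Poisson processes. This shows that $\cE_{t,n}\to\cE^t(c_t,\Gamma_t)$ in law along the subsequence.

Let $g$ be continuous and vanish near $-\infty$, so that $\|g\|_{\eta_T}<\infty$. Applying Lemma \ref{lem:compose} for $t=T,\dots,1$ shows that the right side of \eqref{eq:compose} converges to $\Psi_1\cdots\Psi_Tg(0)$. This is the functional of the announced limit. It tends to $0$ when $g$ is replaced by $\eps g$ and $\eps\to0$, so the limit is almost surely finite on right half-lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(i) On $\{Z_t>0\}$, the Poisson process of block $t$ has infinitely many atoms. By backward induction on $t$, every limit in Theorem \ref{thm:process} is non-empty with probability $\P(Z_1>0)=1-q$. Every subsequence of $(\cE_n)$ has a further subsequence that converges to such a limit. Therefore
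\[
\lim_{A\to\infty}\liminf_{n\to\infty}\P(M_n\ge m_n-A)\ge1-q .
\]
On the other hand, $\limsup\P(M_n>-\infty)\le1-q$, because the population must survive the first stage. With \eqref{eq:righttail}, this proves (i).

(ii) Let $t$ be a block that violates (H). By Theorem \ref{thm:block}(iii), $\cE_{t,n}$ converges to the empty point process along a subsequence. Let $g=\one_{[-A,\infty)}$. By \eqref{eq:holder},
\[
\Psi_{t+1,n}\cdots\Psi_{T,n}g(x)\le g^*(x):=\min(1,Ce^{\eta_tx}).
\]
By Lemma \ref{lem:compose}, $\|\Psi_{t,n}g^*\|_{\eta_{t-1}}\to0$ along the subsequence. The operators are monotone, so applying \eqref{eq:holder} to the earlier blocks gives $\P(M_n\ge m_n-A)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nonlattice}]
(i) Consider a subsequence as in Theorem \ref{thm:process}. The limit is $\mathcal P\circledast\cD'$, where $\mathcal P$ has intensity $c_1Z_1e^{-\theta_1x}dx$ and $\cD'=\cD_1\circledast\cE^2\circledast\dots\circledast\cE^T$. Its maximum has distribution function
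\[
y\mapsto\E\big[\exp(-C'Z_1e^{-\theta_1y})\big],\qquad C'=c_1\theta_1^{-1}\,\E\big[e^{\theta_1\max\cD'}\big].
\]
Here $C'>0$ because $\cD'$ is non-empty with positive probability, and $C'<\infty$ by \eqref{eq:righttail}. This function is continuous and strictly increasing. Let $b_n$ be the quantile of $M_n-m_n$ of order $\E[e^{-Z_1}]\in(q,1)$, for large $n$. Along the subsequence, $b_n\to\theta_1^{-1}\log C'$, and the stated convergence holds. By compactness, $(b_n)$ is bounded and the convergence holds along the whole sequence.

(ii) The process $\cE^t(c,\R)$ has the law of $\cE^t(1,\R)$ shifted by $\phi_t^{-1}\log c$, and shifts commute with $\circledast$. Take $b_n'=\sum_t\phi_t^{-1}\log c_{t,n}$. Under (H$_0$) this is constant, and then $C'$ does not depend on the subsequence.
\end{proof}

\section{Branching random walks with one or two interfaces}\label{sec:examples}

With one interface there is no inner stage, so (H) and (H$_0$) coincide. In the fast regime ($T=1$, $\mu_1>0$), they say that both laws satisfy the $L\log L$ condition. In the mean regime ($T=1$, $\mu_1=0$) and in the slow regime ($T=2$), they say that both laws satisfy the $L\log^2L$ condition. Theorem \ref{thm:criterion} shows that these conditions are necessary.

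Corollary \ref{cor:nonlattice} recovers the convergence results of \cite{Luo25}. In the mean regime, it gives the convergence of the extremal process to a randomly shifted decorated Poisson process, which was conjectured there. That conjecture describes the decoration by a conditioning, and we have not compared this description with ours.

New behaviour appears with two interfaces. Take $P=3$, $T=1$ and $\mu_1>0=\mu_2>\mu_3$, so that $D_1=D_2>0$. Suppose that the outer stages satisfy (H). In the second stage, let each individual have $\mathsf N\ge1$ children, with independent displacements uniform on $[0,1]$. Then $\kappa_2$ depends on $\mathsf N$ only through its mean, and $X_2/\mathsf N$ is bounded away from $0$ and $\infty$. By Theorem \ref{thm:criterion}, the expansion \eqref{eq:mallein} holds, conditionally on survival, if
\[
\E[\mathsf N;\log\mathsf N>x]=O(1/x),
\]
and otherwise $M_n-m_n\to-\infty$ along a subsequence. This condition allows $\E[\mathsf N\log\mathsf N]=\infty$.

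The same example shows that the correction $b_n$ can be necessary. Keep $\E\mathsf N$ fixed, and let $\mathsf M>0$. Let $x_1$ be a large integer and $x_{i+1}=x_i^3$. Give $\mathsf N$ atoms at $\lceil e^{x_i}\rceil$ with
\[
\E\big[\mathsf N;\mathsf N=\lceil e^{x_i}\rceil\big]=\mathsf M/x_i ,
\]
and let $\mathsf N$ be bounded otherwise. Then (H) holds.

Along $n=x_i^2$ we have $\Theta_n(\eps)\to0$ for all $\eps$. So $c_n\to c_*$, and $c_*$ does not depend on $\mathsf M$.

Now take $n=\lfloor\delta x_i\rfloor$, with $\delta$ so small that $2h_k\le x_i/2$ for all $k$ when $i$ is large. In the second stage $h_k$ is of order $n$. So $S_{k-1}\le2h_k$ throughout that stage, outside a set of vanishing $\bP_n^*$-mass. By \eqref{eq:cn},
\[
c_n\le C\big(1-\tau_2(x_i/2)\big)^{n_2}+o(1)\le Ce^{-c\mathsf M}+o(1),
\]
with constants that do not depend on $\mathsf M$.

For large $\mathsf M$, the sequence $(c_n)$ therefore has two distinct limit points. Then $M_n-m_n$ is tight on survival and the block is non-lattice, but $M_n-m_n$ does not converge in law.

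\appendix

\section{Proof of Lemma \ref{lem:rw}}\label{app:rw}

Formula \eqref{eq:stone} is the local limit theorem of Gnedenko and Stone \cite{Sto65}, and it implies \eqref{eq:conc}.

For \eqref{eq:ballot}, cut the path into three parts of nearly equal length. Apply \eqref{eq:kozlov} to the first part and \eqref{eq:conc} to the second. For the third part, use either the trivial bound or \eqref{eq:kozlov} for the reversed walk.

For \eqref{eq:green}, split the path at the first time it reaches its minimum. By duality, the sum equals
\[
\int_{[0,x]}\mathcal U^-(da)\;\mathcal U^+\big([y-x+a,\,y-x+a+1]\big),
\]
where $\mathcal U^-$ and $\mathcal U^+$ are the renewal measures of the strict descending and weak ascending ladder heights; see \cite[Appendix A]{BM19}. Both give bounded mass to unit intervals.

For a walk started at $0$ and required to stay strictly positive, \eqref{eq:caravenna} is due to Caravenna \cite[Theorems 1 and 2]{Car05}. In that case $R(x)$ is replaced by $R_+=\lim\sqrt k\,\P_0(Y_1>0,\dots,Y_k>0)$. For $x\ge0$, split the path at the last time $i$ at which it is at its minimum. By \eqref{eq:ballot},
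\[
\P_x(Y_i=\underline Y_i\ge0)\le C(i+1)^{-3/2},
\]
where $C$ depends on $x$. With \eqref{eq:green}, this shows that the terms $i>k/2$ contribute $O(k^{-3/2})$ to the expectation. To the terms $i\le k/2$ we apply Caravenna's theorem and dominated convergence. This gives \eqref{eq:caravenna} with the constant $R_+\sum_i\P_x(Y_i=\underline Y_i\ge0)$. The same splitting, applied to $\P_x(\underline Y_k\ge0)$, identifies this constant with $R(x)$. \qed

\begin{thebibliography}{99}\small
\bibitem{ABR09} L. Addario-Berry and B. Reed. Minima in branching random walks. \emph{Ann. Probab.} 37, 2009.
\bibitem{Aid13} E. A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41, 2013.
\bibitem{ABBS13} E. A\"id\'ekon, J. Berestycki, \'E. Brunet and Z. Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem{AS14} E. A\"id\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42, 2014.
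\bibitem{BBCM18} J. Berestycki, \'E. Brunet, A. Cortines and B. Mallein. A simple backward construction of branching Brownian motion with large displacement and applications. arXiv:1810.05809.
\bibitem{Big76} J. D. Biggins. The first- and last-birth problems for a multitype age-dependent branching process. \emph{Adv. Appl. Probab.} 8, 1976.
\bibitem{Big77} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14, 1977.
\bibitem{Big90} J. D. Biggins. The central limit theorem for the supercritical branching random walk, and related results. \emph{Stochastic Process. Appl.} 34, 1990.
\bibitem{BK04} J. D. Biggins and A. E. Kyprianou. Measure change in multitype branching. \emph{Adv. Appl. Probab.} 36, 2004.
\bibitem{BM19} P. Boutaud and P. Maillard. A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions. \emph{Electron. J. Probab.} 24, 2019. arXiv:1902.05330.
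\bibitem{BH14} A. Bovier and L. Hartung. The extremal process of two-speed branching Brownian motion. \emph{Electron. J. Probab.} 19, 2014.
\bibitem{BDZ16} M. Bramson, J. Ding and O. Zeitouni. Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.
\bibitem{Car05} F. Caravenna. A local limit theorem for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields} 133, 2005.
\bibitem{CL26} L. Chataignier and L. Luo. Upper moderate deviation probabilities for the maximum of a branching random walk. arXiv:2601.08766.
\bibitem{Che15} X. Chen. A necessary and sufficient condition for the non-trivial limit of the derivative martingale in a branching random walk. \emph{Adv. Appl. Probab.} 47, 2015.
\bibitem{FZ12} M. Fang and O. Zeitouni. Branching random walks in time inhomogeneous environments. \emph{Electron. J. Probab.} 17, 2012.
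\bibitem{Ham74} J. M. Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2, 1974.
\bibitem{HS09} Y. Hu and Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37, 2009.
\bibitem{Kin75} J. F. C. Kingman. The first birth problem for an age-dependent branching process. \emph{Ann. Probab.} 3, 1975.
\bibitem{Koz76} M. V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21, 1976.
\bibitem{Luo24} L. Luo. Precise upper deviation estimates for the maximum of a branching random walk. arXiv:2403.03687.
\bibitem{Luo25} L. Luo. The extremal process of two-speed branching random walk. arXiv:2503.05994.
\bibitem{Lyo97} R. Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997.
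\bibitem{Mad16} T. Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{Mad17} T. Madaule. Convergence in law for the branching random walk seen from its tip. \emph{J. Theoret. Probab.} 30, 2017.
\bibitem{MM21} P. Maillard and B. Mallein. On the branching convolution equation $\mathcal E=\mathcal Z\circledast\mathcal E$. arXiv:2106.02544.
\bibitem{Mal15} B. Mallein. Maximal displacement in a branching random walk through interfaces. \emph{Electron. J. Probab.} 20, 2015.
\bibitem{Oui18} F. Ouimet. Maxima of branching random walks with piecewise constant variance. \emph{Braz. J. Probab. Stat.} 32, 2018.
\bibitem{Sto65} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36, 1965.
\end{thebibliography}

\end{document}
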